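\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ss}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ma}{m_{1,\infty}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Branched walls and compactness in thin films]{Branched walls and the sharp range of compactness in a thin-film limit of the Landau--Lifshitz--Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-dimensional thin-film energy with vortex core $\eps$ and N\'eel core $\delta$, with no relation imposed between the two. We find the order of the minimal wall energy, and we prove that $\Ss^2$-valued magnetizations are compact at this energy level and at no higher one. At the level of the N\'eel wall, compactness holds exactly when $\delta|\log\delta||\log\eps|$ stays away from zero. When this quantity tends to zero, a branched wall with many vortices is asymptotically cheaper than the N\'eel wall. We then extend the stationarity theorem of C\^ote, Ignat and Miot for the Landau--Lifshitz--Gilbert flow to all $\eps^2\le\delta$, and show that their time scale is optimal.
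\end{abstract}

\maketitle

\section{Introduction and main results}

C\^ote, Ignat and Miot \cite{CIM} proved compactness, optimality and asymptotic stationarity of N\'eel walls in a thin ferromagnetic film. They assumed that a single vortex costs much more than a whole wall. Our aim is to remove this assumption and to find what replaces the N\'eel wall when vortices are cheap.

\subsection{The two-dimensional model}
Let $\T=\R/\mathbb Z$, $\Omega=\R\times\T$ and $\ma\in[0,1)$. A magnetization $m=(m',m_3)\in H^1_\loc(\Omega,\Ss^2)$ is \emph{admissible} if
\[
m=m_{\pm\infty}:=\Big(\ma,\pm\sqrt{1-\ma^2},0\Big)\quad\text{for }\pm x_1\ge1 .
\]
Its energy is
\[
E(m)=\int_\Omega\Big(|\nabla m|^2+\frac{m_3^2}{\eps^2}\Big)dx+\frac1{2\delta}\int_\Omega\big||\nabla|^{-1/2}\nabla\cdot m'\big|^2dx .
\]
Throughout, $(\eps,\delta)\to(0,0)$ along a sequence, which we index by $\delta$, and $L=|\log\delta|$.

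\head{Walls and vortices.}
The one-dimensional in-plane transition, called the N\'eel wall, costs $(e_0+o(1))/(\delta L)$, where $e_0=\frac\pi2(1-\ma)^2$. The one-dimensional out-of-plane transition, called the Bloch wall, has a cost of order $1/\eps$. A vortex costs $2\pi|\log\eps|$ to leading order.

\head{Regime.}
We set
\[
\kappa=\delta L|\log\eps|,\qquad \Lambda=\log\Big(e+\frac1\kappa\Big),\qquad w=\eps+\delta L\sqrt\Lambda .
\]
Thus $1/\kappa$ is, up to a constant, the number of vortices that the energy of a N\'eel wall can pay for. For small $\eps,\delta$ we have $1\le\Lambda\le L$.

Ignat and Otto \cite{IO1} proved compactness and the optimality of the N\'eel wall for $\Ss^1$-valued maps, following the stability result of \cite{DKO}. These results were extended to $\Ss^2$-valued maps in \cite{CIM} under the assumption $\kappa\to\infty$. On a bounded domain, \cite{IO2} gives compactness when the energy leaves room for one interior vortex or two boundary vortices. We know of no earlier compactness result or sharp lower bound for this energy that allows an unbounded number of vortices.

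\head{Compactness.}
The first result identifies the exact energy level for compactness, for all $\eps$ and $\delta$.

\begin{thm}\label{t:comp}
{\rm(i)} If $m_\delta$ are admissible and $\sup wE(m_\delta)<\infty$, then $\{m_\delta\}$ is relatively compact in $L^2_\loc(\Omega)$. Every limit satisfies
\begin{equation}\label{limit}
|m'|=1,\qquad m_3=0,\qquad \nabla\cdot m'=0 .
\end{equation}
{\rm(ii)} If $wK_\delta\to\infty$, there are admissible $m_\delta$ with $E(m_\delta)\le K_\delta$ for small $\delta$, such that no subsequence converges in $L^2_\loc(\Omega)$.
\end{thm}

The ratio $w/(\delta L)$ is bounded if and only if $\liminf\kappa>0$. We therefore obtain the optimal form of \cite[Theorem 1]{CIM}.

\begin{cor}
The bound $\sup\delta L\,E(m_\delta)<\infty$ implies relative compactness of admissible sequences if and only if $\liminf\kappa>0$.
\end{cor}

\head{The optimal wall.}
The level $1/w$ is that of the minimal energy.

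\begin{thm}\label{t:opt}
{\rm(i)} There is $C=C(\ma)$ such that, for all small $\eps$ and $\delta$,
\[
\frac1{Cw}\le\inf\{E(m):m\text{ admissible}\}\le\frac Cw .
\]
{\rm(ii)} Assume $\liminf\kappa>\frac18(1-\ma)^2$. Then $\delta L\inf E\to e_0$. Every admissible sequence with $\limsup\delta L\,E(m_\delta)\le e_0$ has a subsequence converging in $L^2_\loc$ to a straight wall, that is, to a map equal to $m_{\pm\infty}$ for $\pm(x_1-x_1^*)>0$, with $x_1^*\in[-1,1]$.
\end{thm}

For example, if $\eps=\delta^p$ with $p\ge1$, the minimal energy is of order $\delta^{-1}|\log\delta|^{-3/2}$ rather than $\delta^{-1}|\log\delta|^{-1}$. By (i), the N\'eel wall ceases to be optimal when $\kappa$ is below a positive constant. We do not determine the best constants in (i), or the exact threshold in (ii).

The factor $\sqrt\Lambda$ arises as follows. The cost of a N\'eel wall is quartic in its jump. At a cost of order $a^3$ per unit length, one can attach thin triangles to a wall so that its angle changes by $\pm a$. After $N\sim a^{-2}$ generations this random walk has removed the original wall. The total cost is $N^{-1/2}$, and $e^{CN}$ vortices are needed, which is affordable for $N\sim\Lambda$.

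Ambrosio, De Lellis and Mantegazza \cite{ADM} discovered that microstructure lowers line energies of exponent larger than three. The cross-tie wall \cite{ARS} is the classical example of a wall that gains energy by using vortices. Stopped random walks on intervals are also classical; see \cite{Ka}. Our lower bound combines the entropies of \cite{DKMO}, the rigidity theorem of \cite{JOP} and the use of characteristics in \cite{DKO,IO1}. The main new estimate is Theorem \ref{t:pack} below.

\subsection{Dynamics}
We use the setting of \cite{CIM}. On $\omega=(-1,1)\times\T$, let $\tilde E$ be the energy defined like $E$, with $|\nabla|$ now the square root of the Dirichlet Laplacian. Its gradient is
\[
\nabla\tilde E(m)=-2\Delta m+\Big(\frac1\delta\mathcal P(m'),\frac{2m_3}{\eps^2}\Big),\qquad \mathcal P(m')=-\nabla|\nabla|^{-1}\nabla\cdot m' .
\]
The Landau--Lifshitz--Gilbert equation with spin current $\mathbf v$ is
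\begin{equation}\label{LLG}
\partial_tm+\alpha\, m\times\partial_tm+\beta\, m\times\nabla\tilde E(m)+(\mathbf v\cdot\nabla)m=m\times(\mathbf v\cdot\nabla)m .
\end{equation}
We take $\alpha=\alpha_0\eps$ with $\alpha_0>0$ fixed, $\beta=\lambda\eps$, and $\|\mathbf v\|_{L^\infty}^2\le\alpha\beta$. A \emph{solution} is an $\Ss^2$-valued distributional solution in $L^\infty_\loc([0,\infty),H^1)\cap H^1_\loc([0,\infty),L^2)$ which keeps the boundary values of its initial datum $m^0$ and satisfies
\begin{equation}\label{energy}
\tilde E(m(t))+\frac\alpha{2\beta}\int_0^t\|\partial_tm\|_{L^2}^2\,ds\le e^{4t}\tilde E(m^0).
\end{equation}
Solutions exist by \cite[Theorem 3]{CIM}. For fixed $\delta$, wall dynamics is studied in \cite{CMO,CMMP}.

\begin{thm}\label{t:dyn}
Assume $\eps^2\le\delta$, $\lambda=o(\sqrt w)$ and $\sup w\tilde E(m^0_\delta)<\infty$. Let $m_\delta$ be solutions with data $m_\delta^0$. Then a subsequence converges in $C([0,T],L^2(\omega))$, for every $T$, to a time-independent map satisfying \eqref{limit}.
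\end{thm}

The condition $\eps^2\le\delta$ means that the thickness of the film does not exceed its width; see \cite[Section 3]{IO2}. For $\kappa\to\infty$ we recover \cite[Theorem 4]{CIM}. The energy level is optimal: since $\tilde E\le CE$ for admissible maps, Theorem \ref{t:comp}(ii) provides non-compact data at every higher level. In the N\'eel regime $w\sim\delta L$, the condition on $\lambda$ is optimal too.

\begin{pro}\label{p:move}
Let $\eps\le\delta$, $\mathbf v=0$ and $\lambda=\lambda_0\sqrt{\delta L}$ with $\lambda_0>0$ fixed. There are admissible data with $\sup\delta L\,\tilde E(m^0_\delta)<\infty$, and solutions $m_\delta$, such that for every small $t>0$
\[
\liminf_{\delta\to0}\Big|\int_\omega\big(m_{1,\delta}(t)-m^0_{1,\delta}\big)dx\Big|>0 .
\]
\end{pro}

Section 2 proves compactness, assuming Theorem \ref{t:pack}. Section 3 constructs the branched wall and completes the proofs of Theorems \ref{t:comp} and \ref{t:opt}. Section 4 treats the dynamics, and Section 5 proves Theorem \ref{t:pack}. Constants $C,c>0$ do not depend on $\eps$ or $\delta$. We write $tB$ for the disc concentric with $B$ and $t$ times as large.

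\section{Approximation and compactness}

For a bounded open set $U\subset\R^2$ put
\[
\F(m;U)=\int_U\Big(|\nabla m|^2+\frac{m_3^2}{\eps^2}\Big)dx+\frac1\delta\|\nabla\cdot m'\|^2_{H^{-1/2}(U)} ,
\]
where the last norm is dual to the $H^{1/2}(\R^2)$ norm on $C_c^\infty(U)$. If $U$ is a small disc compactly contained in $\Omega$, or in $\omega$, then $\F\le C_UE$, or $\F\le C_U\tilde E$, respectively. This follows by duality, after interpolating the multiplication by a cutoff between $L^2$ and $H^1$.

Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi(1)=1$. An \emph{entropy} \cite{DKMO} is a map
\[
\Phi(re^{i\vartheta})=\chi(r)\big(\varphi(\vartheta)+i\varphi'(\vartheta)\big)e^{i\vartheta},
\]
where $\varphi$ is smooth and $2\pi$-periodic, with $\|\varphi\|_{C^3}\le1$. Since $D\Phi(z)z^\perp$ is parallel to $z^\perp$, we can write $D\Phi(z)=f(z)\,\mathrm{Id}-2\Psi(z)\otimes z$. Hence, for Lipschitz divergence-free $v$,
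\begin{equation}\label{entropy}
\nabla\cdot\Phi(v)=\Psi(v)\cdot\nabla(1-|v|^2).
\end{equation}
Here $\|\Phi\|_{C^2}+\|\Psi\|_{C^1}\le C$. Let $\Z(U)$ be the set of \emph{zero-energy states}, that is, of maps $v:U\to\Ss^1$ with $\nabla\cdot\Phi(v)=0$ for all entropies. We use two known facts.
\begin{itemize}
\item[(Z1)] If $|u_j|\le1$, $|u_j|\to1$ in $L^1_\loc$, and $\{\nabla\cdot\Phi(u_j)\}$ is relatively compact in $H^{-1}_\loc$ for each entropy, then $\{u_j\}$ is relatively compact in $L^1_\loc$ \cite{DKMO}.
\item[(Z2)] If $B$ is a disc and $v\in\Z(B)$, then either $v$ is a vortex $\pm(x-p)^\perp/|x-p|$ with $p\in B$, or $v$ is locally Lipschitz with $|\nabla v|\le C/\dist(\cdot,\partial B)$ \cite{JOP} (see also \cite{Ig}).
\end{itemize}
In particular $\Z(B)$ is compact in $L^1(B)$, and $\Z(\R^2)$ consists of constants and vortices. Theorem \ref{t:comp}(i) is a consequence of the following local statement.

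\begin{thm}\label{t:loc}
Let $m_\delta\in H^1(U,\Ss^2)$ and $\sup w\F(m_\delta;U)<\infty$. Then $\{m_\delta\}$ is relatively compact in $L^2(U)$, and its limits satisfy \eqref{limit}. If $w\F(m_\delta;U)\to0$, the limits satisfy $m'\in\Z(U)$.
\end{thm}

We deduce it from an estimate for smooth fields. Let $D$ be a disc of radius at most $\frac12$, and let $0<\ell\le r_*$ and $\delta\le r_*\le\frac12$. Let $u,\psi,G$ be smooth near $\overline D$, with
\[
u=\nabla^\perp\psi+G,\qquad |u|\le1,\qquad |\nabla u|\le1/\ell .
\]
Put $b=1-|u|^2$ and $\Lambda_*=\log(e/r_*)$. Let $V$ be the $r_*$-neighbourhood of the zeros of $u$ in $D$. Define measures on $D$ by
\begin{gather*}
d\mu_1=\Big(L\int_D\frac{|G(x)-G(y)|^2}{|x-y|^3}\,dy+\delta|\nabla G(x)|^2\Big)dx,\\
d\mu_2=\Big(|\nabla b|+\frac b\ell+\frac{\mathbf 1_V}{r_*}\Big)dx,\qquad \mu=\sqrt{\Lambda_*}\,\mu_1+\mu_2 .
\end{gather*}
Given $\eta>0$, an open disc $B\subset D$ is \emph{bad} if $\fint_B|u-v|>\eta$ for every $v\in\Z(B)$. For open $A\subset D$, let $M(A)$ be the supremum of $\sum r_i$ over all families of disjoint bad discs in $A$ with radii $r_i\ge r_*$. The set function $M$ is finite, monotone and superadditive.

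\begin{thm}\label{t:pack}
For every sufficiently small $\eta>0$ there is $C_\eta$, depending only on $\eta$, such that $M(D)\le C_\eta\,\mu(D)$.
\end{thm}

When $\eps$ is exponentially small we must first locate the vortices. As in \cite{IO2,CIM}, we use a grid.

\begin{lem}\label{l:grid}
Let $\F=\F(m;U)\le C/\delta$, $\kappa\ge\sqrt\delta$ and $s=\delta^6$, and let $U'\Subset U$ be a disc. For small $\delta$ there are a square grid of side $s$ and a map $\tilde m\in H^1(U',\R^2)$ with $|\tilde m|\le1$ and the following properties. We have $|\tilde m|=1$ except in the cells on whose boundary $m'$ has nonzero degree. In each such \emph{vortex cell}, $\int|\nabla m|^2+\eps^{-2}m_3^2\ge(2\pi-o(1))|\log\eps|$. Moreover
\[
\|\nabla\tilde m\|_{L^2}^2\le C\F,\qquad \|\tilde m-m'\|^2_{H^{1/2}}\le Cs\F,
\]
and $|\tilde m(x)-\tilde m(y)|^2\le C\F|x-y|/s$ for $|x-y|\le s$.
\end{lem}

\begin{proof}
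Choose a translate $\Gamma$ of the grid with $\int_\Gamma|\partial_\tau m|^2+\eps^{-2}m_3^2\le C\F/s$. Since $\eps$ is smaller than any power of $\delta$, we have $\sup_\Gamma m_3^2\le C\eps\F/s\to0$.

On the boundary of a cell $Q$ of degree zero, write $m'=|m'|e^{i\varphi}$. Extend $\varphi$ linearly along rays, with its mean value at the centre, and put $\tilde m=e^{i\varphi}$. In a vortex cell, extend $m'/|m'|$ linearly along rays with value $0$ at the centre. In both cases $\int_Q|\nabla\tilde m|^2\le Cs\int_{\partial Q}|\partial_\tau m'|^2$. The H\"older bound follows from $H^1\subset C^{1/2}$ on the edges. Poincar\'e's inequality on each cell gives $\|\tilde m-m'\|_{L^2}^2\le Cs^2\F$, and we interpolate.

Finally, extend $m'$ from a vortex cell to a collar of width $r=\delta s$, constantly along rays. This adds $O(1)$ to the Ginzburg--Landau energy $\int|\nabla m'|^2+\eps^{-2}(1-|m'|^2)^2$. A map with nonzero degree, and with modulus at least $\frac12$ on a boundary collar of width $r$, has Ginzburg--Landau energy at least $2\pi\log(r/\eps)-C$ \cite{Je,Sa}. Since $\log(r/\eps)\sim|\log\eps|$, the lemma follows.
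\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
The assertions are local. Fix a small disc $D$ with $3D\subset U$, and a number $t>0$ smaller than its radius. Write $\F=\F(m_\delta;U)$.

\step{Step 1. Regularization.}
We distinguish two cases.
\begin{itemize}
\item If $\kappa<\sqrt\delta$, put $\tilde m=m'_\delta$ and $\ell=r_*=\max(\eps,\delta)$. Here $\Lambda\ge L/2$.
\item If $\kappa\ge\sqrt\delta$, take $\tilde m$ from Lemma \ref{l:grid} on $2D$, and put $\ell=\delta^8$ and $r_*=t\min(1,\kappa)$.
\end{itemize}
In both cases $\Lambda_*\le C\Lambda\log(e/t)$. Let $u=\varrho_\ell*\tilde m$, where $\varrho$ is a mollifier with $\|\nabla\varrho\|_{L^1}\le1$. Then $u-m'_\delta\to0$ in $L^2(D)$.

Let $G=\nabla\Delta^{-1}(\zeta\,\nabla\cdot u)$, where $\zeta\in C_c^\infty(\frac32D)$ equals $1$ near $\overline D$. Then $u-G=\nabla^\perp\psi$ near $\overline D$. For distributions supported in a fixed disc, the $H^{-1/2}$ and $\dot H^{-1/2}$ norms are equivalent. Hence $\|G\|^2_{\dot H^{1/2}}\le C\delta\F$ and $\|\nabla G\|_{L^2}^2\le C\F$, so that $\mu_1(D)\le C\delta L\F$.

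\step{Step 2. The measure $\mu_2$.}
We have
\[
b(x)=\varrho_\ell*(1-|\tilde m|^2)(x)+\frac12\iint\varrho_\ell(x-y)\varrho_\ell(x-z)|\tilde m(y)-\tilde m(z)|^2dy\,dz .
\]
Therefore
\[
\int_{\frac32D}\Big(|\nabla b|+\frac b\ell\Big)\le C\int_{2D}\Big(\ell|\nabla\tilde m|^2+\frac{1-|\tilde m|^2}\ell\Big).
\]
In the first case the right side is at most $C\ell\F$. Also $b\ge\frac34$ within distance $\ell/2$ of a zero of $u$, so $|V|/r_*\le C\ell\F$.

In the second case there are at most $C\F/|\log\eps|$ vortex cells, so the right side is at most $C\delta^4\F$. By the H\"older bound, $u$ can vanish only within distance $C\ell$ of these cells. Thus $|V|/r_*\le Cr_*\F/|\log\eps|\le C\delta L\F$.

In both cases Theorem \ref{t:pack} gives
\begin{equation}\label{Mbound}
M(D)\le C_\eta\sqrt{\log(e/t)}\;w\F .
\end{equation}

\step{Step 3. Conclusion.}
For small $t$, cover $\frac12D$ by discs of radius $t$ centred on $t\mathbb Z^2$. For small $\delta$ we have $t\ge r_*$. By \eqref{Mbound}, the bad discs of the cover have total area at most $C_\eta t\sqrt{\log(e/t)}$. On each of the others, $u$ is $\eta$-close in mean to the compact set $\Z(B)$. So every sequence has a subsequence along which
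\[
\limsup_{\delta,\delta'\to0}\|m'_\delta-m'_{\delta'}\|_{L^1(\frac12D)}\le C\eta+C_\eta t\sqrt{\log(e/t)} .
\]
We choose $\eta$ and then $t$ small, and use a diagonal argument. The constraints \eqref{limit} follow from $\eps^2\F\to0$ and $\delta\F\to0$.

If $w\F\to0$, then \eqref{Mbound} shows that, for each $\eta$, the disc $D$ itself is eventually not bad. The limit then lies in $\Z(D)$.
\end{proof}

\section{Branched walls and optimality of the N\'eel wall}

A \emph{pattern} is a piecewise constant divergence-free map $\bar m:\Omega\to\Ss^1$ with the admissible boundary values, whose jump set $J$ is a compact subset of $\omega$. It has \emph{complexity at most $P$} if the following conditions hold.
\begin{itemize}
\item $J$ is a union of at most $P$ segments of length at most $1$. They meet only at endpoints, at most six at a time.
\item The lengths, the angles between adjacent segments, and the distances between disjoint segments are at least $1/P$.
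\end{itemize}

\begin{lem}\label{l:branch}
For every large integer $N$ there is a pattern of complexity at most $e^{CN}$ such that $J\subset\{|x_1|\le C\sqrt N2^{-N}\}$ and
\[
\int_J|\bar m_+-\bar m_-|^4\,d\mathcal H^1\le\frac C{\sqrt N}.
\]
\end{lem}

\begin{proof}
We construct $\bar m=(\cos\theta,\sin\theta)$, with $\theta\in(0,\pi)$, for $x_1>0$. At the mirror point $(-x_1,x_2)$ we take $(\cos\theta,-\sin\theta)$. The normal component is then continuous across the axis $x_1=0$, and the jump there is $2\sin\theta$. A line separating the states $\theta$ and $\theta'$ carries no divergence if its slope is $-\cot\frac{\theta+\theta'}2$. We start from the constant state $\arccos\ma$.

\step{Step 1. Splitting an interval.}
Let $I$ be an interval of the axis with state $\theta$, and let $0<10a\le\sin\theta$. Draw the lines of slopes $-\cot(\theta+\frac a2)$ and $-\cot(\theta-\frac a2)$ from the lower and upper ends of $I$, respectively. They bound a triangle of height comparable to $|I|\sin^2\theta/a$, with sides of length at most $C|I|\sin\theta/a$. Cut the triangle by the line of slope $-\cot\theta$ through its apex. Give the lower half the state $\theta+a$ and the upper half the state $\theta-a$. The field remains divergence-free, and the three new walls contribute at most
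\begin{equation}\label{cell}
C|I|a^3\sin\theta
\end{equation}
to the quartic energy.

The bases $I^\pm$ of the two halves have lengths comparable to $|I|$. The divergence theorem gives $\sum_\pm|I^\pm|\cos(\theta\pm a)=|I|\cos\theta$. Equivalently, $(|I^+|-|I^-|)\sin a=-|I|(1-\cos a)\cot\theta$. It follows that
\begin{equation}\label{super}
\sum_\pm|I^\pm|\sin(\theta\pm a)=|I|\sin\theta\cos a+(|I^+|-|I^-|)\cos\theta\sin a\le|I|\sin\theta\cos a .
\end{equation}

\step{Step 2. Iteration.}
Fix a large integer $A$. Cut each half of $I^\pm$ into dyadic pieces accumulating at the endpoint of $I^\pm$, and cut each piece into $A$ equal intervals. These are the \emph{children} $I'$ of $I$. They satisfy
\[
\dist(I',\partial I^\pm)\ge A|I'|,\qquad \sum|I'|^{1/2}\le C|I|^{1/2}.
\]

Suppose a child with state $\theta'=\theta\pm a$ is split with an angle $a'\in[a,2a]$. Apply the shear that makes the slope $-\cot\theta'$ horizontal. The triangle of the child then lies in $[0,h']\times I'$, with $h'\le C|I'|\sin^2\theta/a$. The sides of the half-triangle of the parent have slopes $O(a/\sin^2\theta)$, so they move by at most $C|I'|$ for $0\le x_1\le2h'$. For $A$ large, the triangle of the child therefore lies inside that half-triangle, at distance at least $c|I'|\sin\theta$ from its two sides. Triangles of siblings can touch only at a common endpoint of their bases.

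Generation $0$ consists of $2^N$ intervals of length $2^{-N}$. Define $a_k\in(0,\frac\pi2]$ by $\cos a_k=1-\frac1{N-k}$ for $0\le k<N$. Then $a_k\sim(N-k)^{-1/2}$ and $a_k\le a_{k+1}\le2a_k$. An interval $I$ of generation $k$ is split with angle $a_k$ if $\sin\theta\ge10a_k$ and $|I|\ge l_0$. Otherwise it is left alone. Nothing is split in generation $N-1$.

In every generation $\sum|I|^{1/2}\le C_0^N$ for an absolute $C_0\ge2$. We choose $l_0=(2C_0)^{-2N}$. The intervals shorter than $l_0$ then have total length at most $Nl_0^{1/2}C_0^N=N2^{-N}$.

At most $N/l_0$ intervals are split. Among the children in one base $I^\pm$, the split ones are consecutive. All the angles $a_k$, and the sines of the states involved, are at least $c/\sqrt N$. With the margins found above, all lengths, angles and distances are at least $l_0N^{-C}$. This proves the bound on the complexity. The triangles of generation $0$ contain all the others, which gives the bound on the width.

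\step{Step 3. The quartic energy.}
Let $S_k$ be the sum of $|I|\sin\theta$ over generation $k$. By \eqref{super},
\[
S_k\le\prod_{i<k}\cos a_i=\frac{N-k}N .
\]
An interval left alone because $\sin\theta<10a_k$ contributes $16|I|\sin^4\theta$, which also obeys \eqref{cell}. The total energy is thus at most
\[
C\sum_{k<N}a_k^3S_k+CN2^{-N}\le\frac CN\sum_{k<N}(N-k)^{-1/2}+CN2^{-N}\le\frac C{\sqrt N}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:smooth}
Let $\bar m$ be a pattern of complexity at most $P\le\delta^{-1/100}$, with $\dist(J,\partial\omega)>\delta^{0.7}$, and let $\eps\le\delta^{0.9}$. For small $\delta$ there is an admissible $m$, equal to $(\bar m,0)$ outside the $\delta^{0.7}$-neighbourhood of $J$, such that
\[
E(m)\le\frac C{\delta L}\int_J|\bar m_+-\bar m_-|^4\,d\mathcal H^1+CP\big(\delta^{-0.9}+|\log\eps|\big).
\]
If $J$ consists of vertical circles, the term $|\log\eps|$ can be omitted.
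\end{lem}

\begin{proof}
Put $t_0=\delta^{0.9}$, $t_1=\delta^{0.8}$, $R=\delta^{0.7}$ and
\[
f(t)=\Big(1-\frac{\log(1+t^2/t_0^2)}{\log(1+t_1^2/t_0^2)}\Big)_+ .
\]
Then $\int_0^\infty f'(t)^2\,t\,dt\le C/L$ and $|f'|\le C\sqrt{1-f}/(t_0+|t|)$.

For a segment $S$, choose the unit normal $n$ so that $\bar m\cdot n=\cos\theta_S\ge0$, and let $t$ be the normal coordinate. Outside the discs $B(p,R)$ around the vertices, the strips $|t|\le t_1$ are disjoint. In each strip, let $m$ be in-plane with
\[
m'\cdot n=\cos\theta_S+(1-\cos\theta_S)f(t),
\]
and with tangential component of the same sign as that of $\bar m$. Then $|\nabla m|\le C/(t_0+|t|)$, and the exchange energy of the strips is at most $CP/t_0$.

On $\partial B(p,R)$ write $m'=e^{i(d\vartheta+\varphi(\vartheta))}$, with $d\in\mathbb Z$, $\varphi$ periodic and $|d|+|\varphi|\le C$. In the disc, in polar coordinates, put
\[
m=\big(\sin\phi\;e^{i(d\vartheta+(2r/R-1)_+\varphi(\vartheta))},\ \cos\phi\big),\qquad \phi=\tfrac\pi2\min(1,r/\eps).
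\]
The local energy of each disc is at most $C(R^2/t_0^2+|\log\eps|)$. Also $|\nabla m|\le C(1/t_0+1/r)$ in $B(p,3R)$.

For the stray field, let $Y=\sum_S(1-\cos\theta_S)f(t)\chi_S\,n$. Here $\chi_S$ depends on the tangential coordinate, vanishes within $R$ of the ends of $S$, and equals $1$ beyond $2R$. Extend $Y$ to $z>0$ by replacing $f(t)$ with $f(\sqrt{t^2+z^2})$. The terms keep disjoint supports, so
\[
\|\nabla\cdot Y\|^2_{\dot H^{-1/2}}\le\|Y\|^2_{\dot H^{1/2}}\le\frac CL\sum_S(1-\cos\theta_S)^2|S|+\frac{CPt_1^2}R .
\]
Note that $(1-\cos\theta_S)^2\le|\bar m_+-\bar m_-|^4$. The remainder $g=\nabla\cdot(m'-Y)$ has mean zero and is supported in the discs $B(p,3R)$. Hence
\[
\|g\|_{\dot H^{-1/2}}\le C\|g\|_{L^{4/3}}\le CPR^{3/2}/t_0=CP\delta^{0.15}.
\]
Adding these bounds proves the estimate. For vertical circles no discs are needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}{\rm(i)} and Theorem \ref{t:comp}{\rm(ii)}]
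Suppose that $wE(m_\delta)\to0$ for some admissible sequence. By Theorem \ref{t:loc}, its periodic lift has a limit in $\Z(\R^2)$. This limit takes two different constant values on two half-planes, which contradicts (Z2). This proves the lower bound.

For the upper bound we choose among three walls, using a large threshold $\Lambda_0$.
\begin{itemize}
\item If $\eps\ge\delta L\sqrt\Lambda$, keep $m_1=\ma$ and rotate $(m_2,m_3)$ across a layer of width $\eps$. There is no stray field, and $E\le C/\eps$.
\item If $\eps<\delta L\sqrt\Lambda$ and $\Lambda\le\Lambda_0$, apply Lemma \ref{l:smooth} to a straight wall. Then $E\le C/(\delta L)$.
\item If $\eps<\delta L\sqrt\Lambda$ and $\Lambda>\Lambda_0$, apply Lemmas \ref{l:branch} and \ref{l:smooth} with $N=\lfloor c\Lambda\rfloor$, where $c$ is so small that $P\le e^{\Lambda/200}$. Since $\kappa\le2e^{-\Lambda}$ and $\Lambda\le L$,
\[
\delta L\,E\le C\big(\Lambda^{-1/2}+PL\delta^{0.1}+P\kappa\big)\le C\Lambda^{-1/2}.
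\]
\end{itemize}
In each case $E\le C/w$.

Now fix $k$ and place $2k+1$ such walls at equal distances in $\omega$, with alternating orientations. The reversed wall is $x\mapsto m(-x)$. If $\Lambda_0$ is large depending on $k$, and $\eps,\delta$ are small, each wall has width at most $k^{-2}$. The same estimates give $wE\le C_k$. If $wK_\delta\to\infty$, let $k\to\infty$ so slowly that this construction applies and $C_k\le wK_\delta$. The resulting maps converge weakly in $L^2(\omega)$ to $(\ma,0,0)$, whose length is less than $1$. No subsequence can converge strongly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}{\rm(ii)}]
The one-dimensional wall gives $\limsup\delta L\inf E\le e_0$. Let $\limsup\delta L\,E(m_\delta)\le e_0$. Apply the construction of Lemma \ref{l:grid} on $\overline\omega$, with $s=1/\lceil\delta^{-6}\rceil$ and with the outermost vertical lines placed at $x_1=\pm1$. The degrees of the cells add up to zero. If there were one vortex cell there would be two, and then $\delta L\,E\ge(4\pi-o(1))\kappa$. This contradicts the assumption on $\kappa$. So $\tilde m$ is admissible and $\Ss^1$-valued.

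Let $\delta'=\delta/L$, and let $E'$ be the energy with parameter $\delta'$. By Lemma \ref{l:grid},
\[
\delta'|\log\delta'|\,E'(\tilde m)\le(1+o(1))\,\delta L\,E(m_\delta)+o(1).
\]
For admissible $\Ss^1$-valued maps, the left side has lower limit at least $e_0$. If its upper limit is at most $e_0$, a subsequence converges to a straight wall. These two statements are \cite[Theorem 1]{IO1}; see also \cite[Theorem 2 and Corollary 1]{CIM}. Since $\tilde m-m'_\delta\to0$ in $L^2$, both assertions follow.
\end{proof}

\section{Asymptotics of the Landau--Lifshitz--Gilbert equation}

\begin{proof}[Proof of Theorem \ref{t:dyn}]
By Theorem \ref{t:loc}, a subsequence of $m^0_\delta$ converges in $L^2(\omega)$ to some $m^0$ satisfying \eqref{limit}. Fix $T$. By \eqref{energy}, $\tilde E(m_\delta(t))\le C/w$ on $[0,T]$, and $\alpha\|\partial_tm_\delta\|_{L^2_tL^2_x}\le C\sqrt{\alpha\beta/w}$.

Test the in-plane components of \eqref{LLG} with $\zeta\in C_c^\infty(\omega,\R^2)$. In these components the nonlocal term is $\frac\beta\delta m_3\mathcal P(m')^\perp$. For $Y=m_3\zeta^\perp$, interpolation gives
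\[
\big\||\nabla|^{-1/2}\nabla\cdot Y\big\|_{L^2}^2\le\|Y\|_{L^2}\|\nabla\cdot Y\|_{L^2}\le C_\zeta\,\eps/w .
\]
Hence, for $t\le T$,
\[
\Big|\int_\omega(m'_\delta(t)-m'_\delta(0))\cdot\zeta\Big|\le C_{\zeta,T}\Big(\sqrt{\frac{\alpha\beta}w}+\frac{\beta+\lambda}{\sqrt w}+\frac\beta\delta\sqrt{\frac\delta w}\sqrt{\frac\eps w}\Big).
\]
The first term comes from the damping and the current. The second comes from the exchange and $m_3$ terms. Since $\eps\le w$ and $\eps^2\le\delta$, the bracket is at most $C(\sqrt{\eps\lambda}+\lambda/\sqrt w)$, which tends to $0$. By density, $m'_\delta(t)\rightharpoonup (m^0)'$ uniformly on $[0,T]$. As both $m_\delta(t)$ and $m^0$ have unit length,
\[
\|m_\delta(t)-m^0\|_{L^2}^2=2\int_\omega\big((m^0)'-m'_\delta(t)\big)\cdot(m^0)'\to0
\]
uniformly on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:move}]
Let $(n_\delta,0)$ be the straight wall at $x_1=0$ given by Lemma \ref{l:smooth}. Fix a nonzero function $0\le g\in C_c^\infty((\frac14,\frac34))$ and put
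\[
m^0_\delta=\big(\sqrt{1-q^2}\,n_\delta,\ q\big),\qquad q=\frac{\eps\, g(x_1)}{\sqrt{\delta L}} .
\]
Then $\tilde E(m^0_\delta)\le C/(\delta L)$. We take solutions independent of $x_2$. The discretization in \cite[Section 5]{CIM} commutes with translations in $x_2$, so it produces such solutions. We consider $t\le1$.

For functions of $x_1$, the seminorm $[Y]=\||\nabla|^{-1/2}\partial_1Y\|_{L^2}$ is equivalent to the Gagliardo seminorm of $H^{1/2}(-1,1)$, as a cosine expansion shows. By \eqref{energy} and $\eps\le\delta$, we have $[m_1]^2+[m_3]^2\le C/L$. The function $f=(1+\frac2L\log(1-|x_1|))_+$ satisfies
\[
[f]^2\le C/L,\qquad \|f'\|_{L^2}^2\le C\delta^{-1/2},\qquad f\to1\ \text{a.e.}
\]
Put
\[
I(t)=\int_\omega fm_1,\qquad P(t)=\frac{2\lambda}\eps\int_\omega fm_2m_3 .
\]
Testing \eqref{LLG} with $(f,0,0)$ gives $I(t)-I(0)=-\int_0^tP+o(1)$.

Next, test with $f\,(0,m_3,m_2)\in H^1_0(\omega)$. The exchange and $m_3$ terms are $O(\beta/(\delta L))$. The nonlocal term is bounded by
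\[
\frac\beta\delta\,[m_1]\,\big[f(m_3^2-m_2^2)\big]=\frac\beta\delta\,[m_1]\,\big[f(m_1^2+2m_3^2-1)\big]\le\frac{C\beta}{\delta L}.
\]
Therefore
\[
|P(t)-P(0)|\le\frac{C\lambda^2t}{\delta L}+C\lambda\|\partial_tm\|_{L^2_tL^2_x}\le C\lambda_0^2t+o(1).
\]
Finally, $P(0)\to P_0=2\lambda_0\sqrt{1-\ma^2}\int g>0$. Thus $I(t)-I(0)=-P_0t+O(\lambda_0^2t^2)+o(1)$, which proves the proposition.
\end{proof}

\section{Proof of the packing estimate}

We work in the setting of Theorem \ref{t:pack}. In this section $C$ and $c$ are absolute constants. We may subtract a constant from $G$ and add a linear function to $\psi$ without changing $u$ or $\mu$. A dilation multiplies $\mu$, $M$, $\ell$, $r_*$ and $\delta$ by the same factor. The numbers $L$ and $\Lambda_*\le CL$ are kept fixed under dilations.

\subsection{Preliminary lemmas}
Fix a small $\eta_0>0$, then a large $C_1$, and then $K\ge100$ large in terms of both. These are absolute constants. Let $\eta\le\eta_0/(2K^4)$. A disc $B$ is \emph{flat} if $\fint_B|u-\xi|\le\eta_0$ for some $\xi\in\Ss^1$.

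\begin{lem}\label{l:flat}
Let $B\subset D$ be a disc of radius $r$.

{\rm(a)} If $B$ is not bad, there is a point $p$ such that $B(y,s)$ is flat whenever $y\in\frac12B$, $r/K^2\le s\le r/K$ and $|y-p|\ge C_1s$. If $B$ is also flat, the last condition is not needed.

{\rm(b)} There is $c_\eta\in(0,\frac12)$ with the following property. If $B$ is bad, then either $\fint_Bb\ge c_\eta$, or
\begin{equation}\label{witness}
\Big|\int\Phi(u)\cdot\nabla\zeta\Big|\ge c_\eta r^2
\end{equation}
for some entropy $\Phi$ and some $1$-Lipschitz $\zeta$ supported in $(1-c_\eta)B$.
\end{lem}

\begin{proof}
(a) Let $v\in\Z(B)$ be $\eta$-close to $u$. Then $\fint_{B(y,s)}|u-v|\le\eta_0/2$. By (Z2), the oscillation of $v$ on $B(y,s)$ is at most $C/K$ in the Lipschitz case. It is at most $C/C_1$ if $v$ is a vortex centred at $p$. A vortex centred in $B$ is at mean distance at least $c$ from every constant, so this case is excluded when $B$ is flat.

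(b) Otherwise there are fields $u_j$ for which the unit disc is bad, with $|u_j|\to1$ in $L^1$. Each $\nabla\cdot\Phi(u_j)$ tends to $0$ locally in the dual of the Lipschitz functions, and is bounded in $W^{-1,\infty}$. By Lipschitz truncation of test functions, it tends to $0$ in $H^{-1}_\loc$. By (Z1), a subsequence converges in $L^1$ to a zero-energy state, a contradiction.
\end{proof}

Given a disc $B\subset D$ of radius $r\ge\ell/2$, normalize $\fint_BG=0$. For $x\in\overline B$ write
\[
B_t(x)=B(x,t)\cap B,\qquad G_t(x)=\fint_{B_t(x)}G,\qquad G^*(x)=\sup_{t>0}\Big(\fint_{B_t(x)}|G|^4\Big)^{1/4}.
\]
The function $G^*$ is continuous. By Morrey's inequality,
\begin{equation}\label{morrey}
|\psi(y)-\psi(x)|\le C(1+G^*(x))|x-y|\qquad(x,y\in\overline B).
\end{equation}
The next lemma is a form of the logarithmically failing trace inequality behind \cite{DKO,IO1}.

\begin{lem}\label{l:trace}
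We have $\|G\|^2_{L^4(B)}\le C\mu_1(B)/L$. Let $\nu$ be a measure carried by a set $Y\subset\overline B$, with $\nu(B(x,t))\le2t$ for all $x,t$. Let $Y_s$ be the $s$-neighbourhood of $Y$ in $B$, where $s\le2r$. Then
\[
\int|G-G_s|^2d\nu\le C\mu_1(Y_s),\qquad \int(G^*)^2d\nu\le C\mu_1(B),\qquad \int b\,d\nu\le C\mu_2(B).
\]
\end{lem}

\begin{proof}
The first assertion is the fractional Sobolev--Poincar\'e inequality. The last is the Meyers--Ziemer inequality $\int b\,d\nu\le C\int_B(|\nabla b|+b/r)$ \cite{MZ}.

Let $o_t(x)^2$ be the mean of $|G(y)-G(z)|^2$ over $y,z\in B_t(x)$. Then $|G-G_s|\le C\sum_to_t$, the sum being over $t=2^{-j}s$, $j\ge0$. By Fubini's theorem,
\[
\int o_t^2\,d\nu\le\frac C{t^3}\iint_{y\in Y_s,\ z\in B_{2t}(y)}|G(y)-G(z)|^2\,dy\,dz ,
\]
so $\sum_t\int o_t^2\,d\nu\le C\mu_1(Y_s)/L$. By Poincar\'e's inequality, also $\int o_t^2\,d\nu\le C(t/\delta)\mu_1(Y_s)$. We apply Cauchy--Schwarz to the at most $CL$ scales $t\ge\delta$, and sum a geometric series for $t<\delta$. This gives $\int(\sum_to_t)^2d\nu\le C\mu_1(Y_s)$.

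Taking $s=2r$, we also control $\sup_t|G_t|$ in $L^2(\nu)$. The Sobolev--Poincar\'e inequalities for $H^{1/2}$ and $H^1$ on $B_t(x)$ give
\[
\int\Big(\fint_{B_t(x)}|G-G_t(x)|^4\Big)^{1/2}d\nu(x)\le C\min\Big(\frac1L,\frac t\delta\Big)\mu_1(B).
\]
Summing over dyadic $t\le2r$ completes the bound for $G^*$.
\end{proof}

We also need a standard property of almost calibrated segments. Suppose that $|\psi(p)-\psi(q)|\le|p-q|+d$ on a convex set, and that $\psi(y^+)-\psi(y^-)\ge|y^+-y^-|-d$. Let $\xi$ be the direction of $y^+-y^-$. If $p\in[y^-,y^+]$ is at distance at least $h$ from both ends, then
\begin{equation}\label{touch}
|\psi(q)-\psi(p)-\xi\cdot(q-p)|\le3d+\frac{|q-p|^2}{2h}\qquad\text{for all }q .
\end{equation}
Indeed, $\psi(q)-\psi(p)\le|q-y^-|-|p-y^-|+3d$, and the lower bound uses $y^+$ in the same way.

The following lemma adapts the argument of \cite{IO1} for fields without vortices.

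\begin{lem}\label{l:free}
{\rm(a)} For each $\eta'>0$ there is $c'>0$ with the following property. If $B\subset D$ has radius $r\ge\ell/2$, $u\ne0$ in $B$ and $\mu(B)\le c'r$, then $\fint_B|u-v|\le\eta'$ for some locally Lipschitz $v\in\Z(B)$.

{\rm(b)} Let $A\ge2$. If $r_*\le r\le Ar_*$ and $\mu(B)\le c''(\eta',A)\,r$, the same conclusion holds on $(1-\frac1A)B$, with no assumption on the zeros of $u$.
\end{lem}

\begin{proof}
(a) Take a sequence of such fields, rescaled to the unit disc $B$, with $\mu(B)\to0$. Then $G\to0$ in $L^4$. Along a subsequence, $\psi-\psi(0)$ converges uniformly to a $1$-Lipschitz function $\psi_\infty$.

Fix $t\in(0,\frac14)$. By Lemma \ref{l:trace} and Frostman's lemma, the compact set $\{G^*\ge t\}\cup\{b\ge t\}$ is covered by finitely many open discs $B_i$ with $\sum r_i\to0$. By merging discs, we may assume that their closures are disjoint. Each $\partial B_i$ then contains a point of $\overline B$ where $G^*<t$. By \eqref{morrey}, the oscillation of $\psi$ on $\overline B_i\cap\overline B$ is at most $Cr_i$.

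Let $\overline B(x,s)\subset B$. By the Poincar\'e--Bendixson theorem, the orbit of $-u^\perp/|u|$ starting at $x$ reaches $\partial B(x,s)$. Outside the discs $B_i$, the function $\psi$ grows along it at rate at least $|u|-|G|\ge1-2t$. Whenever the orbit meets some $\overline B_i$, skip to its last visit to that disc. Each disc is used at most once, so
\[
\max_{\overline B(x,s)}\psi\ge\psi(x)+(1-2t)s-C\sum r_i .
\]
The backward orbit gives the corresponding bound for the minimum.

Pass to the limit and let $t\to0$. Then $x$ is the midpoint of a segment of length $2s$ along which $\psi_\infty$ has slope $1$. By \eqref{touch} with $d=0$, we get $\psi_\infty\in C^{1,1}_\loc$ and $|\nabla\psi_\infty|=1$. So $v=\nabla^\perp\psi_\infty\in\Z(B)$ by \eqref{entropy}. Finally, $u\rightharpoonup v$ and $|u|\le1=|v|$, so the convergence is strong.

(b) A zero in $(1-\frac1A)B$ would give $\mu_2(B)\ge\pi(r/A)^2/r_*\ge\pi r/A^2$. So there is none, and (a) applies.
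\end{proof}

\subsection{Entropy production on a flat disc}
Let $\gamma>0$ be small, depending only on $\eta$. Define
\[
a=\frac\gamma{\sqrt{\Lambda_*}},\qquad \Theta=M+\gamma^{-4}\mu .
\]
The set function $\Theta$ is monotone and superadditive. The constants $C_\eta$ below do not depend on $\gamma$. The key point of the next estimate is the small factor in front of $\Theta$.

\begin{pro}\label{p:local}
Let $B\subset D$ be a flat disc of radius $r\ge r_*$ with $\Theta(B)\le K\gamma r$. For every entropy $\Phi$ and every $\zeta$ supported in $\frac1{16K}B$,
\begin{align}
\Big|\int\Phi(u)\cdot\nabla\zeta\Big|&\le C_\eta\big(a^2r+\sqrt\gamma\,\Theta(B)\big)\,r^2\|\nabla^2\zeta\|_{L^\infty},\label{loc1}\\
\Big|\int\Phi(u)\cdot\nabla\zeta\Big|&\le C_\eta\sqrt\gamma\,r^2\|\nabla\zeta\|_{L^\infty}.\label{loc2}
\end{align}
\end{pro}

\begin{proof}
Rescale so that $B=B(0,8K)$, and normalize $\fint_BG=0$. Put $\theta=\Theta(B)\le C\gamma$. The disc $B$ is not bad, because $M(B)<r$.

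\step{Step 1. The function $\psi$ is almost $1$-Lipschitz.}
Put $\tau_0=a^2+\gamma\theta$. By the definition of $\Theta$, we have $\mu_1(B)\le\gamma^3a\theta$. Since $1/L\le Ca^2/\gamma^2$, Lemma \ref{l:trace} gives $\|G\|_{L^4}^2\le C\gamma a^3\theta$. Thus
\begin{equation}\label{sizes}
\mu_1(B)\le a\tau_0,\qquad \mu_2(B)\le\tau_0,\qquad \|G\|_{L^4}\le C\sqrt a\,\tau_0 .
\end{equation}
For $\nu$ as in Lemma \ref{l:trace}, H\"older's inequality yields
\begin{equation}\label{low}
\int|G_{a^2}|\,d\nu\le Ca^{-1/2}\|G\|_{L^4}\le C\tau_0 .
\end{equation}
On $B(0,4)$, the average of $\psi$ at scale $a^2$ has gradient at most $1+|G_{a^2}|$. By Morrey's inequality it differs from $\psi$ by at most $C(a^2+a\|G\|_{L^4})$. Applying \eqref{low} to segments, we find that for some $\tau=C\tau_0\ge\tau_0$,
\begin{equation}\label{lip}
|\psi(p)-\psi(q)|\le|p-q|+\tau\qquad\text{on }B(0,4).
\end{equation}

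\step{Step 2. The exceptional set.}
Let $U_1=\{G^*>\eta_0\}$. Let $U_2$ be the set of $z\in B(0,4)$ such that $B(z,s)$ is bad for some $s\in[\ell,8]$. We claim that $U_2$ is covered by discs $B_i$ with
\begin{equation}\label{rho}
\rho:=\sum r_i\le C_\eta\theta .
\end{equation}
There are three kinds of bad discs to consider.
\begin{itemize}
\item Those with $s\ge r_*$. Vitali's lemma covers them by discs of total radius at most $5M(B)$.
\item Those with $s<r_*$ that contain no zero of $u$. They have $\mu\ge c'(\eta)s$ by Lemma \ref{l:free}(a), and Vitali's lemma applies again.
\item The remaining ones. Their centres are within $r_*$ of a zero in $B(0,12)$. A maximal $r_*$-separated set of such zeros has at most $C\mu_2(B)/r_*$ elements.
\end{itemize}
This proves \eqref{rho}.

Let $z\in B(0,4)\setminus(U_1\cup U_2)$. By Lemma \ref{l:flat}(a), the disc $B(z,s)$ is flat for $8/K\le s\le8$. By induction with the same lemma, it is flat for $\ell/K\le s\le8$. For smaller $s$, the bound $|\nabla u|\le1/\ell$ shows that it is flat with $2\eta_0$ in place of $\eta_0$. Hence, for each $s\le8$, the $L^4$ mean distance from $\nabla\psi$ to a unit vector on $B(z,s)$ is at most $C\eta_0^{1/4}$. For $\eta_0$ small, Morrey's inequality gives
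\begin{equation}\label{nomax}
\max_{\overline B(z,s)}\pm\big(\psi-\psi(z)\big)\ge\frac s2\qquad(0<s\le8).
\end{equation}

\step{Step 3. The defect.}
For $x\in B(0,1)$ and $t\le2$, put
\[
g^\pm(t)=t-\max_{\overline B(x,t)}\pm\big(\psi-\psi(x)\big),\qquad \Delta(x,t)=2\tau+\max\big(g^+(t),g^-(t)\big).
\]
By \eqref{lip}, we have $\Delta\ge\tau$ and $-\tau\le g^\pm(s)\le\Delta(x,t)$ for $s\le t$. We estimate $g^+$; the argument for $g^-$ is the same.

Let $h(s)=\max_{\overline B(x,s)}\psi$. Let $I$ be the open set of $s\in(0,t)$ for which this maximum is not attained on the circle. For $s\notin I$, choose measurably a maximum point $y(s)$ with $|y(s)-x|=s$. At almost every such $s$,
\[
h'(s)\ge|\nabla\psi(y(s))|\ge1-(b+|G|)(y(s)).
\]
On a component $(s_1,s_2)$ of $I$ the function $h$ is constant. There we define $y(s)$ by continuing radially from $y(s_1)$, in any direction if $s_1=0$. Since $|y(s)-x|=s$ for all $s$, the image $\nu$ of Lebesgue measure under $y$ satisfies the hypothesis of Lemma \ref{l:trace}.

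The point $y(s_1)$ maximizes $\psi$ on $\overline B(y(s_1),s_2-s_1)$. Every $z$ with $|z-y(s_1)|\le c(s_2-s_1)$ belongs to $U_1\cup U_2$. Otherwise, \eqref{morrey} at $z$ and \eqref{nomax} with radius $(s_2-s_1)/2$ would produce a larger value of $\psi$. Consequently $|I|\le C\nu(U_1\cup U_2)$, and
\[
g^+(t)\le\int(b+|G|)\,d\nu+C\nu(U_1)+C\nu(U_2).
\]
Let $Y$ be the set of all the points $y(s)$, for both signs. Split $G=G_{a^2}+(G-G_{a^2})$, and use Lemma \ref{l:trace}, \eqref{sizes} and \eqref{low}. We obtain
\begin{equation}\label{defect}
\Delta(x,t)\le C\tau+C\mu_1(Y_{a^2})^{1/2}+C\sum_{B_i\cap Y\ne\emptyset}r_i .
\end{equation}
In particular $\Delta\le C_\eta\gamma$.

\step{Step 4. The mean defect.}
We claim that
\begin{equation}\label{mean}
\int_{B(0,1)}\Delta(x,1)\,dx\le\sigma:=C_\eta\big(a^2+\sqrt\gamma\,\theta\big).
\end{equation}
Let $t_j=2-2^{-j}$. For each $x$, take the least $j\ge0$ maximizing $4^{-j}\Delta(x,t_j)$, and the dyadic number $d$ with $d/2<\Delta(x,t_j)\le d$. Let $X_{j,d}$ be the set of points with given $j$ and $d$. On this set,
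\[
\Delta(x,1)\le4^{-j}d,\qquad \Delta(x,t_{j+1})\le4d .
\]

Let $x\in X_{j,d}$ and $t=t_{j+1}$. Let $y^+$ and $y^-$ be maximum and minimum points of $\psi$ on $\overline B(x,t)$, and let $\xi$ be the direction of $y^+-y^-$. We use an elementary fact, obtained by expanding the squares: if $|p|\le s\le t$, $|q|\le t$ and $|p+q|\ge s+t-Cd$, then $|p-\frac stq|\le C\sqrt d$.

By \eqref{lip}, $|y^+-y^-|\ge2t-9d$. Hence $y^\pm=x\pm t\xi+O(\sqrt d)$. Now consider the points $y(s)$ of Step 3 for $s\le t_j$. If $s\notin I$, then $|y(s)-y^-|\ge s+t-6d$, so $y(s)=x+s\xi+O(\sqrt d)$. The components of $I$ have length at most $2d$, since $g^+$ has slope $1$ on them. So the same formula holds for $s\in I$, and similarly for the other sign. The tube
\[
T_x=\{x+s\xi:|s|\le t_j\}+B(0,C\sqrt d)
\]
therefore contains the $\sqrt d$-neighbourhood of $Y$, and in particular $Y_{a^2}$.

Let $d\mu_3=\sum_ir_i^{-1}\mathbf 1_{2B_i}\,dx$, a measure of mass $4\pi\rho$. If $B_i$ meets $Y$, then $2B_i\cap T_x$ contains a disc of radius $\min(r_i,\sqrt d)$. As $r_i\le1$, this contributes at least $\min(r_i,d)$ to $\mu_3(T_x)$. If $d\ge C'\tau$ with $C'$ large, \eqref{defect} gives
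\begin{equation}\label{tube}
\frac{\mu_1(T_x)}{d^2}+\frac{\mu_3(T_x)}d\ge c .
\end{equation}

Next, suppose that $x,x'\in X_{j,d}$ and that $T_x$ meets $T_{x'}$. We show that $x'$ lies within $C2^j\sqrt d$ of the line $x+\R\xi$. We may assume that $2^j\sqrt d$ is small. Then the two segments $[y^-,y^+]$ contain points $p,p'$ with $|p-p'|\le C\sqrt d$, each at distance at least $2^{-j-2}$ from the ends of its segment. Apply \eqref{touch} at $p$ and at $p'$, for $q\in\overline B(p,\sqrt d)$, and subtract. This gives $|\xi-\xi'|\le C2^j\sqrt d$, and the assertion follows.

Take a maximal family of disjoint tubes $T_x$ with $x\in X_{j,d}$. Its cardinality is bounded by \eqref{tube}, and the corresponding strips cover $X_{j,d}$. Hence
\[
|X_{j,d}|\le C2^j\sqrt d\,\Big(\frac{\mu_1(B)}{d^2}+\frac\rho d\Big)\qquad(d\ge C'\tau).
\]
Multiply by $4^{-j}d$, and sum over $j$ and over dyadic $d\in[C'\tau,C_\eta\gamma]$. We find
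\[
\int_{B(0,1)}\Delta(x,1)\,dx\le C\tau+\frac{C\mu_1(B)}{\sqrt\tau}+C_\eta\sqrt\gamma\,\rho .
\]
Since $\sqrt\tau\ge a$, the bounds \eqref{sizes} and \eqref{rho} yield \eqref{mean}.

\step{Step 5. A Lipschitz comparison field.}
Let $\bar\psi(x)=\inf_{y\in B(0,4)}(\psi(y)+|x-y|)$. This function is $1$-Lipschitz on $\R^2$, and $\psi-\tau\le\bar\psi\le\psi$ on $B(0,4)$. For $0<s\le1$ consider the Lasry--Lions regularizations
\[
W_0(x)=\sup_y\Big(\bar\psi(y)-\frac{|x-y|^2}2\Big)-\frac12,\qquad W_s(x)=\inf_y\Big(W_0(y)+\frac{|x-y|^2}{2s}\Big)+\frac s2 .
\]
They are $1$-Lipschitz, and $\partial_sW_s=\frac12(1-|\nabla W_s|^2)\ge0$ almost everywhere by the Hopf--Lax formula. For $\frac13\le s\le\frac23$ they are $C^{1,1}$ with $|\nabla^2W_s|\le C$ \cite{LL}. Since $W_0\le\bar\psi$, on $B(0,1)$ we have
\[
\psi-\Delta(\cdot,1)\le W_0\le W_s\le W_1\le\psi+\Delta(\cdot,1).
\]
By \eqref{mean}, for some $s\in[\frac13,\frac23]$ the divergence-free field $v=\nabla^\perp W_s$ satisfies
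\[
|v|\le1,\qquad |\nabla v|\le C,\qquad \int_{B(0,1)}(1-|v|^2)\le C\sigma .
\]
Moreover $u-v=\nabla^\perp(\psi-W_s)+G$. So, for every Lipschitz vector field $X$ supported in $B(0,1)$,
\begin{equation}\label{weak}
\Big|\int(u-v)\cdot X\Big|\le C\sigma\|X\|_{W^{1,\infty}} .
\end{equation}
Since $|u-v|^2\le1-|v|^2-2v\cdot(u-v)$, it follows that $\int_{B(0,1/2)}|u-v|^2\le C\sigma$.

By \eqref{entropy} and an integration by parts, $|\int\Phi(v)\cdot\nabla\zeta|\le C\sigma\|\nabla\zeta\|_{L^\infty}$. Now write
\[
\Phi(u)=\Phi(v)+D\Phi(v)(u-v)+O(|u-v|^2),
\]
and apply \eqref{weak} to $X=D\Phi(v)^T\nabla\zeta$. This proves \eqref{loc1}. The bound $|\Phi(u)-\Phi(v)|\le C|u-v|$ proves \eqref{loc2}, because $\sigma\le C_\eta\gamma$.
\end{proof}

\subsection{The stopping time argument}

\begin{proof}[Proof of Theorem \ref{t:pack}]
It suffices to show that every bad disc $B_0\subset D$ of radius $R\ge r_*$ satisfies
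\begin{equation}\label{goal}
R\le\tfrac12M(B_0)+C(\eta)\,\mu(B_0).
\end{equation}
Summing over a disjoint family then gives $M(D)\le\frac12M(D)+C(\eta)\mu(D)$, and $M(D)$ is finite.

If $\fint_{B_0}b\ge c_\eta$, then $\mu(B_0)\ge c_\eta R$ and \eqref{goal} holds. Otherwise take $\Phi$ and $\zeta$ as in \eqref{witness}. Put $r_k=c_\eta RK^{-k-1}/2$. If $r_1<r_*$, then $R\le C_\eta r_*$. In that case $\mu(B_0)/R$ is bounded below in terms of $\eta$, since otherwise Lemma \ref{l:free}(b) would contradict \eqref{witness}. So we may let $k_*\ge0$ be the largest $k$ with $r_{k+1}\ge r_*$. Note that $k_*+1\le C\Lambda_*$.

\step{Step 1. The covering.}
Let $A_0$ be the closure of $(1-c_\eta)B_0$. A point $x\in A_0$ is \emph{calm at level $k$} if $B(x,r_k)$ is flat and $\Theta(B(x,r_k))\le\gamma r_k$. For $k=0,\dots,k_*$, choose a maximal $r_{k+1}$-separated set $X_k$ among the points of $A_k$ that are calm at level $k$. To each $x\in X_k$ we attach two discs $C_x$ and $D_x$.
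\begin{itemize}
\item If $\Theta(B(x,r_k/10))\ge\gamma r_{k+1}$, call $x$ \emph{heavy}. Put $C_x=B(x,r_k/5)$ and $D_x=B(x,r_k/10)$.
\item Otherwise call $x$ \emph{light}. Put $C_x=B(x,r_{k+1})$ and $D_x=B(x,3r_{k+1})$.
\end{itemize}
Let $A_{k+1}=A_k\setminus\bigcup_{x\in X_k}C_x$. No point of $A_{k+1}$ is calm at level $k$.

Let $x\in X_k$ and $y\in2C_x$. By Lemma \ref{l:flat}(a), the disc $B(y,r_{k+1})$ is flat. In both the heavy and the light case,
\begin{equation}\label{core}
\Theta(B(y,r_{k+1}))\le K\gamma r_{k+1},\qquad \Theta(B(y,r_{k+1}))\le K\Theta(D_x).
\end{equation}
So Proposition \ref{p:local} applies to this disc.

Let $x\in X_k$ and $x'\in X_{k'}$ with $k'\ge k+2$. If $x$ is heavy, then $|x-x'|\ge r_k/5$. If $x$ is light, every point of $A_0\cap B(x,r_k/20)$ is calm at level $k+1$, so $|x-x'|\ge r_k/20$. In both cases $D_x\cap D_{x'}=\emptyset$. The discs $D_x$ therefore split into a bounded number of disjoint families, and
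\begin{equation}\label{overlap}
\sum_x\Theta(D_x)\le C\Theta(B_0),\qquad \sum_kr_k^2\,\#X_k\le CR^2 .
\end{equation}

\step{Step 2. Counting.}
Let $Y_k$ be an $r_k/2$-separated subset of $A_{k+1}$ of largest cardinality $N_k$. The discs $B(y,r_k/2)$, $y\in Y_k$, cover $A_{k+1}$. Let $k<k_*$. At most $C\Theta(B_0)/(\gamma r_{k+1})$ points $y\in Y_k$ have $\Theta(B(y,r_k))>\gamma r_{k+1}$.

For any other $y\in Y_k$, the disc $B(y,r_k)$ is not bad. A point $z\in A_{k+2}\cap B(y,r_k/2)$ can then fail to be calm at level $k+1$ only because $B(z,r_{k+1})$ is not flat. By Lemma \ref{l:flat}(a), all such points lie in one disc of radius $C_1r_{k+1}$. If $K\ge2(4C_1+1)^2$, we obtain
\[
N_{k+1}r_{k+1}\le\tfrac12N_kr_k+C\Theta(B_0)/\gamma .
\]
Also $\#X_{k+1}\le CN_k$ and $N_0+\#X_0\le C_\eta$. Hence
\begin{equation}\label{count}
a^2\sum_kr_k\,\#X_k\le a^2\Big(C_\eta R+\frac{C\Lambda_*}\gamma\Theta(B_0)\Big)\le C_\eta\gamma\big(R+\Theta(B_0)\big).
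\end{equation}

Now let $y\in Y_{k_*}$, and recall that $Kr_*\le r_{k_*}<K^2r_*$. Suppose that $\mu(B(y,2Kr_{k_*}))/r_{k_*}$ were small enough in terms of $\eta$ and $\gamma$. By Lemma \ref{l:free}(b) and (Z2), the disc $B(y,r_{k_*})$ would then be flat and would contain no bad disc of radius at least $r_*$. So $y$ would be calm at level $k_*$, which is false. Therefore
\begin{equation}\label{last}
N_{k_*}r_{k_*}\le C(\eta,\gamma)\,\mu(B_0).
\end{equation}

\step{Step 3. Summation.}
List the points of $X_0,X_1,\dots,X_{k_*},Y_{k_*}$ in this order. For $y\in Y_{k_*}$ put $C_y=B(y,r_{k_*})$. Take standard cutoffs $\phi_x$, equal to $1$ on $C_x$ and supported in $2C_x$, and set
\[
\zeta_x=\phi_x\prod_{x'<x}(1-\phi_{x'}).
\]
Then $\sum\zeta_x=1$ on $A_0$. The supports have bounded overlap within each level, and the scales decrease geometrically. So at level $k$ we have $|\nabla^i\zeta_x|\le Cr_k^{-i}$ for $i\le2$.

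For $x\in X_k$, write $\zeta\zeta_x=\zeta(x)\zeta_x+(\zeta-\zeta(x))\zeta_x$, and note that $|\zeta(x)|\le R$. Split each term into a bounded number of pieces supported in discs $B(y,r_{k+1}/(16K))$ with $y\in2C_x$. Apply \eqref{loc1} to the first term and \eqref{loc2} to the second. By \eqref{core},
\[
\Big|\int\Phi(u)\cdot\nabla(\zeta\zeta_x)\Big|\le C_\eta R\big(a^2r_k+\sqrt\gamma\,\Theta(D_x)\big)+C_\eta\sqrt\gamma\,r_k^2 .
\]
Each $y\in Y_{k_*}$ contributes at most $CRr_{k_*}$. We sum these bounds and use \eqref{witness}, \eqref{overlap}, \eqref{count} and \eqref{last}. The result is
\[
R\le C_\eta\sqrt\gamma\,\big(R+M(B_0)\big)+C(\eta,\gamma)\,\mu(B_0).
\]
Choosing $\gamma$ so that $C_\eta\sqrt\gamma\le\frac13$ gives \eqref{goal}.
\end{proof}

\end{document}
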